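\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Dend}{\mathit{Dend}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Id}{\mathrm{Id}}

\title{Splitting associativity and the Hopf algebra of planar trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebra, operad, dendriform, planar forest, primitive element}

\begin{document}

\begin{abstract}
Loday proved that a coherent action of the unit on a regular operad which splits associativity turns the free algebras into Hopf algebras. We determine these Hopf algebras, over any field and under a weaker hypothesis. If the left and right actions of the unit differ, each of them is naturally isomorphic to the Loday--Ronco Hopf algebra of decorated planar binary trees. If the two actions agree, they are not even cofree. In the first case we also prove a Cartier--Milnor--Moore theorem and, for binary operads, give a presentation of the operad of primitives. Finally, compatibility with the unit alone does not produce a natural Hopf structure.
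\end{abstract}

\maketitle

\section*{Introduction}

The structure theorems of Hopf, Leray and Milnor--Moore \cite{MM} say that a connected Hopf algebra of a suitable kind is one of a few standard objects. Loday's paper \cite{L2} is a source of Hopf algebras for which no such general description was given. It starts from a binary quadratic regular operad $\cP$ with an associative operation $*$, and from an action of the unit, $a\circ 1=\alpha(\circ)a$ and $1\circ a=\beta(\circ)a$. The action is \emph{coherent} if one particular formula makes the tensor product of two augmented $\cP$-algebras an augmented $\cP$-algebra. The main theorem (\cite{L2}, 2.3 and 3.3) states that the augmented free algebra $\cP(V)_+$ is then a connected Hopf algebra. For the dendriform operad one obtains the Loday--Ronco Hopf algebra $\Dend(V)_+$ of \cite{LR1}.

We show that, when $\alpha\neq\beta$, the dendriform example is the only one. The condition $\alpha\ne\beta$ says exactly that $*$ can be split as ${\prec}+{\succ}$ with $a\prec1=a=1\succ a$ and $1\prec a=0=a\succ1$. We also weaken the hypothesis. The operad may have generators of any arity and relations of any degree, and Loday's formula may be replaced by any associative formula for the tensor product. We call such a formula a \emph{tensor rule}.

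\medskip
\noindent\textbf{Theorem.} \emph{Let $\cP$ be an operad over any field, with an associative operation and a tensor rule.}
\begin{enumerate}
\item \emph{The Hopf algebras $\cP(V)_+$ are all cofree if and only if $\alpha\ne\beta$. In that case the functor $\Prim$ is an equivalence from connected $\cP$-bialgebras to $\Prim\cP$-algebras.}
\item \emph{If the operad and the rule are regular, then $\alpha\neq\beta$ if and only if there is a natural isomorphism of graded Hopf algebras}
\[
\cP(V)_+\cong\Dend(\cW(V))_+
\]
\emph{for some Schur functor $\cW$. Every functor $V\oplus\bigoplus_{n\ge2}\cW_n\ot V^{\ot n}$ occurs as $\cW(V)$.}
\item \emph{For Loday's formula, regularity is automatic unless $*$ is commutative.}
\end{enumerate}

Ebrahimi-Fard and Guo \cite{EG} classified the coherent binary quadratic regular operads. They asked about non-regular operads, and suggested a possible link between Hopf structures and the weaker condition of compatibility. Holtkamp \cite{H2} extended the existence of the coproduct to general operads, with a notion of coherence close to our tensor rules. Guo and Li \cite{GL} treated braided operads. Cofreeness and the primitives were known for particular operads, notably by Ronco \cite{R}, Chapoton \cite{C} and Loday--Ronco \cite{LR2}. Loday's structure theorem \cite{L3} gives a Cartier--Milnor--Moore theorem under a splitting hypothesis, which has to be checked for each type of bialgebra. Part (1) reduces this check to arity two.

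The closest results to part (2) are due to Foissy. His rigidity theorems \cite{F2,F3} recognize the Hopf algebra of planar trees from a splitting of the coproduct, together with dendriform or duplicial relations among the products. We borrow his idea of splitting the coproduct by the position of one letter, but we need no such relations. He also proved \cite{F4} that, in characteristic $\neq2$, a free and cofree graded connected Hopf algebra of finite type is self-dual and determined by its Hilbert series. He showed there that such a Hopf algebra need not be an algebra of planar trees, so (2) is not a consequence of freeness and cofreeness.

Section 1 introduces tensor rules and extracts from them a one-sided operation. Section 2 identifies the Hopf algebra. Section 3 proves (3) and shows that compatibility is not enough. Section 4 contains examples. Section 5 takes up the problem of the last section of \cite{L2}, and presents $\Prim\cP$ for every binary operad with $\alpha\neq\beta$. When $\alpha=\beta$ we do not determine $\Prim\cP$.

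\medskip
\noindent\textbf{Notation.} The ground field $K$ is arbitrary. Operads satisfy $\cP(0)=0$ and $\cP(1)=K\,\Id$. We put $A_+=K1\oplus A$ and
\[
A\bt B=(A\ot K1)\oplus(K1\ot B)\oplus(A\ot B),
\]
so that $(A\bt B)_+=A_+\ot B_+$. We write $\Delta x=\sum x_{(1)}\ot x_{(2)}$ and $\Db x=\Delta x-x\ot1-1\ot x$. A coalgebra is \emph{cofree} if it is isomorphic to some $T(R)=K1\oplus\Tb(R)$ with the deconcatenation coproduct. The projection $T(R)\to R$ is denoted by $\pi$.

\section{Splitting of associativity and tensor rules}

\subsection{Definition}\label{def}
Let $\cP$ be an operad and let $*\in\cP(2)$ be associative. A \emph{tensor rule} is a family of multilinear formulas which makes $A\bt B$ a $\cP$-algebra for all $\cP$-algebras $A$ and $B$. Precisely, let $\mu\in\cP(n)$ and $I\cup J=\{1,\dots,n\}$. Take $a_i\in A$ for $i\in I$ and $b_j\in B$ for $j\in J$, and let all other $a_i$ and $b_j$ equal $1$. Then
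\begin{equation}\label{rule}
\mu(a_1\ot b_1,\dots,a_n\ot b_n)=\sum\mu'\big((a_i)_{i\in I}\big)\ot\mu''\big((b_j)_{j\in J}\big),
\end{equation}
where the tensor $\sum\mu'\ot\mu''$ depends only on $\mu$, $I$, $J$, and a factor without arguments is $1$. We require:
\begin{itemize}
\item[(T1)] $A\bt0=A$ and $0\bt B=B$ as $\cP$-algebras;
\item[(T2)] $(A\bt B)\bt C=A\bt(B\bt C)$ as $\cP$-algebras;
\item[(T3)] $(a\ot b)*(a'\ot b')=(a*a')\ot(b*b')$, where $1$ is a unit for $*$.
\end{itemize}
The construction is functorial by \eqref{rule}. Exchanging the two tensor factors gives a second rule, the \emph{mirror} of the first.

The operad is \emph{regular} if it comes from a nonsymmetric operad $(\cP_n)$. Then $\cP(V)=\bigoplus_n\cP_n\ot V^{\ot n}$. A rule is \emph{regular} if $\cP$ is regular, $*\in\cP_2$, and for $\mu\in\cP_n$ one has $\mu'\in\cP_{|I|}$ and $\mu''\in\cP_{|J|}$ in \eqref{rule}, with the arguments in increasing order.

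\subsection{Example: Loday's formula}\label{lodayformula}
Given an action of the unit on a set of binary generators $\circ$, Loday sets
\begin{equation}\label{loday}
(a\ot b)\circ(a'\ot b')=
\begin{cases}
(a*a')\ot(b\circ b')&\text{if $b\in B$ or $b'\in B$,}\\
(a\circ a')\ot1&\text{if $b=b'=1$.}
\end{cases}
\end{equation}
For a regular operad with $\alpha(*)=\beta(*)=1$, coherence means that \eqref{loday} defines a $\cP$-algebra. It is then a regular tensor rule. Indeed (T1) and (T3) are clear. Both bracketings in (T2) apply $\circ$ in the last slot where the two arguments are not both $1$, and $*$ in the earlier slots. In particular the dendriform operad has a regular rule (\cite{L2}, 2.1).

\subsection{Bialgebras and the action of the unit}\label{bialg}
Fix a tensor rule. A \emph{$\cP$-bialgebra} is a $\cP$-algebra $A$ with a morphism $\Delta:A\to A\bt A$ which, extended by $\Delta1=1\ot1$, is coassociative and has the augmentation of $A_+$ as counit. It is \emph{connected} if each element of $A$ is killed by an iterate of $\Db$.

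Loday's argument applies without change. There is a unique morphism $\Delta:\cP(V)\to\cP(V)\bt\cP(V)$ for which $V$ is primitive. It is counital and coassociative, because by (T1) and (T2) the relevant morphisms agree on $V$. It preserves degrees by \eqref{rule}. So $(\cP(V)_+,*,\Delta)$ is a connected graded Hopf algebra.

Define linear forms $\alpha,\beta$ on $\cP(2)$ by
\[
(1\ot b)\circ(a\ot1)=\alpha(\circ)\,a\ot b,\qquad (a\ot1)\circ(1\ot b)=\beta(\circ)\,a\ot b .
\]
For \eqref{loday} they give back the action of the unit. For $u,v\in V$ we have
\begin{equation}\label{deg2}
\Db(u\circ v)=\beta(\circ)\,u\ot v+\alpha(\circ)\,v\ot u .
\end{equation}
Exchanging the arguments of $\circ$ exchanges $\alpha$ and $\beta$. So, for a regular operad, $\alpha\ne\beta$ on $\cP(2)$ if and only if $\alpha\ne\beta$ on $\cP_2$.

\subsection{Proposition (One-sided operation)}\label{oneside}
\emph{Suppose that $\alpha\ne\beta$. After replacing the rule by its mirror if necessary, there is an operation ${\prec}\in\cP(2)$ such that, with the convention $b\prec1=b$,}
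\begin{equation}\label{prec}
\begin{aligned}
(1\ot b)\prec(a'\ot b')&=a'\ot(b\prec b')&&(b\in B,\ a'\ot b'\in A\bt B),\\
(a\ot1)\prec(a'\ot b')&=0&&(a\in A,\ a'\in A_+,\ b'\in B).
\end{aligned}
\end{equation}
\emph{If the rule is regular, one can take ${\prec}\in\cP_2$.}

\begin{proof}
By \eqref{rule} there are linear maps $X,Y:\cP(2)\to\cP(2)$ such that, for $a,a'\in A$ and $b,b'\in B$,
\[
(a\ot1)\circ(a'\ot b')=\big(a\mathbin{X(\circ)}a'\big)\ot b',\qquad
(1\ot b)\circ(a'\ot b')=a'\ot\big(b\mathbin{Y(\circ)}b'\big).
\]
Take $A,B,C$ free, and compute each product below with both bracketings of $A\bt B\bt C$. By (T2) we obtain the identity on its right:
\[
\begin{array}{ll}
(a\ot1\ot1)\circ(a'\ot b'\ot c')\quad& X^2=X,\\
(1\ot1\ot c)\circ(a'\ot b'\ot c')& Y^2=Y,\\
(1\ot b\ot1)\circ(a'\ot b'\ot c')& XY=YX,\\
(a\ot1\ot1)\circ(1\ot b'\ot c')& \beta X=\beta,\\
(1\ot1\ot c)\circ(a'\ot b'\ot1)& \alpha Y=\alpha,\\
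(1\ot b\ot1)\circ(a'\ot1\ot c')& \alpha X=\beta Y.
\end{array}
\]
It follows that $\alpha XY=\beta Y=\beta XY$, and hence
\[
\alpha-\beta=\alpha Y(1-X)-\beta X(1-Y).
\]
One of the two terms is nonzero. The mirror exchanges $X$ with $Y$ and $\alpha$ with $\beta$, so we may assume that it is the first. Choose $\prec$ in the image of $Y(1-X)$ with $\alpha(\prec)=1$. Then $X(\prec)=0$, $Y(\prec)={\prec}$ and $\beta(\prec)=\beta X(\prec)=0$. Together with (T1), these equalities are \eqref{prec}. For a regular rule $X$ and $Y$ preserve $\cP_2$, and the argument can be carried out there.
\end{proof}

Let $A$ be a $\cP$-bialgebra, let $r\in A$ be primitive and let $x\in A_+$. Then \eqref{prec} gives
\begin{equation}\label{cocycle}
\Delta(r\prec x)=(r\prec x)\ot1+\sum x_{(1)}\ot(r\prec x_{(2)}).
\end{equation}
Passing to the mirror replaces every coproduct by its opposite. This affects neither the primitives nor cofreeness.

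\section{Structure of the Hopf algebra on free algebras}

We begin with the product. The first statement needs no tensor rule. It gives the exact condition under which the conclusion of Loday's theorem holds for a regular operad. Its proof is the argument known for unital infinitesimal bialgebras \cite{LR2}; see \cite{Li,AM} for related freeness theorems.

By a \emph{natural co-operation} we mean a morphism of unital algebras $\Delta:\cP(V)_+\to\cP(V)_+\ot\cP(V)_+$ which is given by multilinear formulas independent of $V$ and has the augmentation as counit.

\subsection{Proposition (Freeness)}\label{free}
\emph{Let $\cP$ be regular and let $*\in\cP_2$ be associative. The following are equivalent:}
\begin{itemize}
\item[(a)] \emph{there is a natural co-operation;}
\item[(b)] \emph{the algebras $(\cP(V)_+,*)$ are free;}
\item[(c)] \emph{there is a natural co-operation making each $\cP(V)_+$ a connected Hopf algebra.}
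\end{itemize}

\begin{proof}
Put $\cP_0=K1$. Let $U_n$ be a complement of the decomposable elements of $\cP(K)$ in $\cP_n$. If $\cP(K)_+$ is free on $\bigoplus U_n$, then $\cP(V)_+$ is free on $\bigoplus U_n\ot V^{\ot n}$. Declaring these generators primitive gives (c), which implies (a).

Assume (a). For $x\in\cP_n$ and $0\le k\le n$, keep the terms of $\Delta(x(v_1,\dots,v_n))$ whose left factor contains exactly $v_1,\dots,v_k$. Send all the $v_i$ to the generator of $K$, and call the result $\delta_k(x)\in\cP_k\ot\cP_{n-k}$. Multiplicativity and the counit give $\delta_0(y)=1\ot y$ and
\[
\delta_k(u*y)=(u\ot1)*\delta_{k-j}(y)\qquad(u\in\cP_j,\ j\le k).
\]
Let $(u_i)$ be a homogeneous basis of $\bigoplus U_n$. To prove freeness it suffices to exclude a nontrivial homogeneous relation $\sum u_i*y_i=0$ with $y_i\in\cP(K)_+$. Let $k$ be the largest degree of a $u_i$ with $y_i\neq0$. Apply $\delta_k$ and project the left factor onto $U_k$. We get $\sum_{\deg u_i=k}u_i\ot y_i=0$, a contradiction.
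\end{proof}

From now on $\cP$ has a tensor rule.

\subsection{Theorem (Cofreeness)}\label{cofree}
\emph{The following are equivalent:}
\begin{itemize}
\item[(a)] $\alpha\neq\beta$;
\item[(b)] \emph{$A_+$ is cofree for every connected $\cP$-bialgebra $A$;}
\item[(c)] \emph{$\cP(V)_+$ is cofree for some $V$ of dimension at least $2$.}
\end{itemize}

\begin{proof}
Assume (a), take $\prec$ from \ref{oneside}, and put $R=\Prim A$. Following Ronco \cite{R}, define
\[
\omega:T(R)\to A_+,\qquad\omega(1)=1,\qquad\omega(ur)=r\prec\omega(u)\quad(u\in T(R),\ r\in R).
\]
By \eqref{cocycle} and induction on the length, $\omega$ is a morphism of coalgebras. Write $\Db^{[n]}:A\to A^{\ot n}$ for the iterated reduced coproduct. Then $\Db^{[n]}\omega$ is the identity on $R^{\ot n}$ and vanishes on shorter words, so $\omega$ is injective. If $\Db^{[n+1]}x=0$, then $t=\Db^{[n]}x$ lies in $R^{\ot n}$, and $\Db^{[n]}$ kills $x-\omega(t)$. By induction on $n$, the map $\omega$ is surjective. This proves (b), which implies (c).

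Assume (c), and let $u,v$ be distinct elements of a basis of $V$. In a cofree coalgebra the tensor product of two primitives is a reduced coproduct, so $u\ot v=\Db x$ for some $x$. Since $\Delta$ preserves multidegrees, we may take $x=u\circ v$. Then \eqref{deg2} gives $\beta(\circ)=1$ and $\alpha(\circ)=0$.
\end{proof}

\subsection{Planar forests}\label{forests}
For a vector space $W$, let $\cF(W)$ be the free unital associative algebra on the planar rooted trees whose vertices are decorated multilinearly by $W$. Its monomials are planar forests. Let $B_w(F)$ be the tree obtained by grafting the forest $F$ on a new root decorated by $w$. The map $w\ot F\mapsto B_w(F)$ identifies $W\ot\cF(W)$ with the span of the trees.

The algebra $\cF(W)$ is a Hopf algebra \cite{F1,H1} for the coproduct determined by
\[
\Delta B_w(F)=B_w(F)\ot1+\sum F_{(1)}\ot B_w(F_{(2)}).
\]
Explicitly, $\Delta F$ is the sum over all admissible cuts of (pruned part)$\,\ot\,$(trunk). A grading of $W$ induces a grading of $\cF(W)$.

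The left-right reflection of forests reverses the product and preserves the coproduct. Its composite with the antipode is a natural isomorphism from $\cF(W)$ to $\cF(W)$ with the opposite coproduct.

\subsection{Proposition (Rigidity)}\label{rigid}
\emph{Let $H=K1\oplus A$ be a connected graded Hopf algebra. Suppose that $\Delta|_A=\rho+\lambda$, where the graded maps $\rho:A\to A\ot H$ and $\lambda:A\to H\ot A$ make $A$ an $H$-bicomodule, and}
\[
\rho(xh)=\rho(x)\Delta(h)\qquad(x\in A,\ h\in H).
\]
\emph{Put $W=\{x\in A\mid\rho x=x\ot1,\ \lambda x=1\ot x\}$. Suppose given a graded linear map $W\ot H\to A$, $w\ot h\mapsto w\prec h$, such that $w\prec1=w$ and}
\begin{equation}\label{rl}
\rho(w\prec h)=(w\prec h)\ot1,\qquad\lambda(w\prec h)=\sum h_{(1)}\ot(w\prec h_{(2)}).
\end{equation}
\emph{Then the algebra morphism $\Phi:\cF(W)\to H$ defined by $\Phi(B_wF)=w\prec\Phi(F)$ is an isomorphism of graded Hopf algebras.}

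\begin{proof}
Adding the two formulas \eqref{rl} shows, by induction on the degree, that $\Phi$ preserves the coproduct.

Let $N=\{x\in A\mid\rho x=x\ot1\}$. With right multiplication and $\rho$, the space $A$ is a right Hopf module. By the fundamental theorem of Hopf modules (\cite{S}, Theorem 4.1.1), the multiplication $N\ot H\to A$ is bijective. Induction on the degree shows that $H$ is the free algebra on $N$.

The two coactions commute, so $N$ is a left comodule under $\lambda$. Its space of coinvariants is $W$. By \eqref{rl},
\[
\theta:H\ot W\to N,\qquad h\ot w\mapsto w\prec h,
\]
is a morphism of left comodules, where $H\ot W$ is the cofree comodule. It is bijective on coinvariants. Over the connected coalgebra $H$, every nonzero comodule has a nonzero coinvariant. Hence $\ker\theta=0$. A cofree comodule is injective, so $N=\operatorname{im}\theta\oplus N'$ as comodules. The summand $N'$ has no nonzero coinvariant, so $N'=0$ and $\theta$ is bijective.

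Suppose that $\Phi$ is bijective in degrees $<n$. Since $\theta$ is bijective and $W$ lies in positive degrees, $\Phi$ maps the span of the trees of degree $\le n$ bijectively onto $N_{\le n}$. As $H$ is free on $N$, the map $\Phi$ is bijective in degree $n$.
\end{proof}

\subsection{Theorem}\label{main}
\emph{Let $\cP$ have a regular tensor rule. Then $\alpha\neq\beta$ if and only if there are a Schur functor $\cW$ and isomorphisms of graded Hopf algebras}
\[
\cP(V)_+\cong\cF(\cW(V))\cong\Dend(\cW(V))_+,
\]
\emph{natural in $V$. If moreover the $\cP_n$ are finite dimensional, then $\cW(V)\cong\bigoplus_n\cW_n\ot V^{\ot n}$ with}
\begin{equation}\label{series}
\sum_{n\ge1}\dim\cW_n\,t^n=\frac{h(t)}{(1+h(t))^2},\qquad h(t)=\sum_{n\ge1}\dim\cP_n\,t^n .
\end{equation}

\begin{proof}
The condition $\alpha\ne\beta$ is necessary, since $\Dend(W)_+$ is cofree by \ref{cofree}. Conversely, assume $\alpha\ne\beta$. By the last remark of \ref{forests} we may pass to the mirror rule. So we have ${\prec}\in\cP_2$ satisfying \eqref{prec}.

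Put $A=\cP(V)$ and $H=A_+$. For $\mu\in\cP_n$, formula \eqref{rule} gives
\[
\Delta\big(\mu(v_1,\dots,v_n)\big)=\sum_{I\sqcup J=\{1,\dots,n\}}\ \sum\mu'\big((v_i)_{i\in I}\big)\ot\mu''\big((v_j)_{j\in J}\big).
\]
Let $\rho$ be the part of this sum where $1\in I$, and $\lambda$ the part where $1\in J$. These maps are well defined because $A=\bigoplus\cP_n\ot V^{\ot n}$. They satisfy the counit axioms by (T1).

It suffices to check the other identities on multilinear elements. Since the rule is regular, $v_1$ remains the first letter of the factor which contains it. Sort the terms of the coassociativity identity according to which of the three factors contains $v_1$. This gives
\[
(\rho\ot\Id)\rho=(\Id\ot\Delta)\rho,\qquad
(\lambda\ot\Id)\rho=(\Id\ot\rho)\lambda,\qquad
(\Delta\ot\Id)\lambda=(\Id\ot\lambda)\lambda ,
\]
so $A$ is a bicomodule. For $\circ\in\cP_2$ and $x,y\in A$, the first letter of $x\circ y$ is that of $x$. Sorting the terms of $\Delta(x\circ y)=\Delta x\circ\Delta y$ in the same way gives
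\[
\rho(x\circ y)=\rho(x)\circ\Delta(y),\qquad\lambda(x\circ y)=\lambda(x)\circ\Delta(y).
\]
For $\circ=*$ this is the Hopf module condition of \ref{rigid}. For $\circ={\prec}$ and $x\in W$ it yields \eqref{rl}, in view of \eqref{prec}. Proposition \ref{rigid} now gives an isomorphism $\Phi:\cF(W)\to\cP(V)_+$. Both $W$ and $\Phi$ are natural in $V$.

Let $\cW(n)\subset\cP(n)$ be the multilinear part of $W$ for $V=K^n$. The map $\Phi$ preserves multidegrees. Its multilinear part is therefore an isomorphism of $S_n$-modules
\begin{equation}\label{smod}
\cP(n)\cong\cW(n)\oplus\bigoplus\operatorname{Ind}_{S_{n_1}\times\dots\times S_{n_k}}^{S_n}\big(\cW(n_1)\ot\dots\ot\cW(n_k)\big).
\end{equation}
Here the sum is over the planar forests with $k\ge2$ vertices and the decompositions $n=n_1+\dots+n_k$. Passing to Schur functors shows that $\cF(\cW(V))\to\cF(W)\cong\cP(V)_+$ is bijective for every $V$. Hence $W=\cW(V)$.

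Suppose that the $\cP_n$ are finite dimensional. The $S_n$-module $\cP(n)$ is free. By induction on $n$, so are the induced modules in \eqref{smod}. By the Krull--Schmidt theorem $\cW(n)$ is free, say $\cW(n)\cong\cW_n\ot K[S_n]$. Put $w=\sum\dim\cW_n\,t^n$. A nonempty forest is uniquely of the form $B_x(F)G$, so $h=w\,(1+h)^2$. This is \eqref{series}.

Finally take $\cP=\Dend$. The dimensions of the $\cP_n$ are the Catalan numbers \cite{L1}, so $h=t(1+h)^2$ and $\cW(V)=V$. Thus $\cF(V)\cong\Dend(V)_+$ naturally in $V$, which recovers the theorem of Foissy and Holtkamp \cite{F1,H1}. Applying it to the space $\cW(V)$ gives the second isomorphism of the statement.
\end{proof}

\subsection{Proposition (Realization)}\label{real}
\emph{Let $\cW(V)=V\oplus\bigoplus_{n\ge2}\cW_n\ot V^{\ot n}$, where the $\cW_n$ are arbitrary spaces. There is an operad with a regular tensor rule such that $\cP(V)_+=\Dend(\cW(V))_+$.}

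\begin{proof}
Consider dendriform algebras with additional $n$-ary operations $m\in\cW_n$, for $n\geq2$. Impose that each $m$ vanishes whenever one of its arguments is the result of a generating operation, dendriform or additional. This defines a regular operad $\cP$.

Let each $m$ act on $\Dend(\cW(V))$ through the projection onto $V$. This gives a $\cP$-algebra. A linear map from $V$ to a $\cP$-algebra extends to $\cW(V)$ by means of the operations $m$, and then to a dendriform morphism. The latter commutes with each $m$ because of the imposed relations. So $\Dend(\cW(V))$ is the free $\cP$-algebra on $V$.

On $A\bt B$, use \eqref{loday} for $\prec$ and $\succ$, and put
\[
m(x_1,\dots,x_n)=m(px_1,\dots,px_n)\ot1+1\ot m(qx_1,\dots,qx_n),
\]
where $p$ and $q$ are the projections onto $A$ and $B$. These projections preserve all the operations, so the imposed relations hold. Conditions (T1)--(T3) and regularity are immediate. The elements of $\cW(V)$ are primitive, so the coproduct of $\cP(V)_+$ is that of $\Dend(\cW(V))_+$.
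\end{proof}

Thus the series $h$ attached to regular rules with $\alpha\neq\beta$ are exactly those for which $h/(1+h)^2$ lies in $t+t^2\mathbb N[[t]]$.

\subsection{Corollary}\label{dual}
\emph{Let $\cP$ have a regular tensor rule and finite dimensional components, and let $2\le\dim V<\infty$. Over any field, $\cP(V)_+$ is isomorphic to its graded dual if and only if $\alpha\ne\beta$.}

\begin{proof}
By \ref{free} the algebra $\cP(V)_+$ is free. If it is self-dual, then it is cofree, and $\alpha\ne\beta$ by \ref{cofree}.

Conversely, by \ref{main} it suffices to treat $\cF(W)$, with $W$ positively graded and of finite type. We use Foissy's pairing \cite{F1} and check that it is nondegenerate in every characteristic. Decorate the forests by a homogeneous basis of $W$. Let $(Z_F)$ be the dual basis, and put $\bullet_d=B_d(1)$.

The coproduct of the dual is the deconcatenation of forests. So the map $L_d:Z_F\mapsto Z_{F\bullet_d}$ satisfies the same identity as $B_d$. There is therefore a graded Hopf morphism $\Psi:\cF(W)\to\cF(W)^*$ with $\Psi B_d=L_d\Psi$. By finiteness of the dimensions, it is enough to show that $\Psi$ is onto.

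Let $F'$ be a forest having a cut with pruned part $F$ and trunk $G\bullet_d$. The last tree of $F'$ is either entirely pruned, or reduced by the cut to $\bullet_d$. So it has at most $|F|+1$ vertices, where $|F|$ is the number of vertices of $F$. Equality forces $F'=GB_d(F)$, and the cut is then unique. Thus
\[
Z_F\,L_d(Z_G)=Z_{GB_d(F)}+(\text{terms whose last tree is smaller}).
\]
Induction on the number of vertices, and then on the size of the last tree, shows that every $Z_{F'}$ lies in the image of $\Psi$.
\end{proof}

\section{Regularity and compatibility}

\subsection{Theorem}\label{dicho}
\emph{Let $\cP$ be generated by a set $G$ of binary operations, with arbitrary relations. Suppose that it has a tensor rule given on $G$ by Loday's formula \eqref{loday}. Then either $*$ is commutative, or the operad and the rule are regular.}

\begin{proof}
Suppose that $*$ is not commutative, and let $A$ be free on $a,b$. If $\xi\,a*b+\eta\,b*a=0$, then applying $\Db$ gives $\xi+\eta=0$, whence $\xi=\eta=0$. So $a*b$ and $b*a$ are linearly independent.

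Fix $n\ge2$. Let $C$ be the $\bt$-product of copies of $A$ indexed by the pairs $(i,j)$ with $1\le i<j\le n$. Let $x_k\in C$ be the pure tensor with $a$ in the slots $(k,j)$, with $b$ in the slots $(i,k)$, and with $1$ elsewhere. For $\sigma\in S_n$ put $x_\sigma=x_{\sigma(1)}*\dots*x_{\sigma(n)}$. Its slot $(i,j)$ contains $a*b$ or $b*a$, according to the order in which $i$ and $j$ occur. Hence the $n!$ elements $x_\sigma$ are linearly independent.

Let $\cP_n\subset\cP(n)$ be the span of the monomials in $G$ whose variables occur in increasing order. The permutations of $\cP_n$ span $\cP(n)$. Suppose that $\sum_\sigma\mu_\sigma(y_{\sigma(1)},\dots,y_{\sigma(n)})=0$ is an identity of $\cP$, with $\mu_\sigma\in\cP_n$. Let $B$ be free on $b_1,\dots,b_n$, and substitute $y_k=x_k\ot b_k\in C\bt B$. By \eqref{loday},
\[
\sum_\sigma x_\sigma\ot\mu_\sigma(b_{\sigma(1)},\dots,b_{\sigma(n)})=0 .
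\]
So every $\mu_\sigma$ is zero, and $\cP$ is regular.

Write $y*z=\mu(y,z)+\nu(z,y)$ with $\mu,\nu\in\cP_2$. For $n=2$, comparing (T3) with \eqref{loday} gives $(x_1*x_2-x_2*x_1)\ot\nu(b_2,b_1)=0$. Thus $\nu=0$ and $*\in\cP_2$. Formula \eqref{loday} then keeps the variables in order, and so do its composites.
\end{proof}

\subsection{Corollary}
\emph{In the situation of \ref{dicho}, assume that $\alpha\ne\beta$ and that $K$ has characteristic zero. Then $\cP(V)_+$ is naturally isomorphic to $\Dend(\cW(V))_+$ if $*$ is not commutative, and to the shuffle Hopf algebra on $R=\Prim\cP(V)$ if $*$ is commutative.}

\begin{proof}
The first case is \ref{main}. The second follows from \ref{cofree} by a known argument (see \cite{FP}), which we recall. The convolution powers of the identity of $H=\cP(V)_+$ are algebra morphisms. So its convolution logarithm $e$ kills $1$ and all products of two elements of $\cP(V)$. It also fixes $R$. Consider the coalgebra morphism $H\to T(R)$ whose projection on $R$ is $\pi\omega^{-1}e$. Its composite with $\omega$ is unitriangular with respect to length, so it is bijective. It sends $*$ to the shuffle product, because the two coalgebra morphisms $H\ot H\to T(R)$ to be compared have the same projection on $R$.
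\end{proof}

\subsection{Compatibility is not enough}\label{compat}
An action of the unit is \emph{compatible} if the relations remain true on $A_+$ whenever their terms are defined. For quadratic relations between the two operations $\prec$ and $\succ$, compatibility implies coherence (\cite{L2}, 1.4 and 2.1). In general it gives no natural Hopf structure at all.

\medskip
\noindent\textbf{Proposition.} \emph{There is a binary quadratic regular operad with an associative operation and a compatible action of the unit, with $\alpha\neq\beta$, which has no natural co-operation.}

\begin{proof}
Take four generators $*$, $\prec$, $f$, $g$, and write $xy$ for $x*y$. The relations are the associativity of $*$ and
\begin{gather}
x\,\phi(y,z)-\phi(xy,z)+\phi(x,yz)-\phi(x,y)\,z=0\qquad(\phi=f,g),\label{hoch}\\
f(g(x,y),z)=0=f(x,g(y,z)).\label{kill}
\end{gather}
Let $1$ be a unit for $*$, put $a\prec1=a$ and $1\prec a=0$, and let $f$ and $g$ vanish when one argument is $1$. Substituting $1$ for a variable shows that this action is compatible.

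Let $c$ be any value of $g$. By \eqref{kill}, relation \eqref{hoch} for $f$ gives
\[
f(cz,t)=c\,f(z,t),\qquad f(xc,t)=f(x,ct),\qquad f(x,yc)=f(x,y)\,c.
\]
By \eqref{hoch} for $g$, the difference $g(x,y)z-x\,g(y,z)$ is a linear combination of values of $g$. Such elements are killed by $f$ in either argument. Hence
\begin{align*}
g(x,y)f(z,t)&=f\big(g(x,y)z,t\big)=f\big(x\,g(y,z),t\big)=f\big(x,g(y,z)t\big)\\
&=f\big(x,y\,g(z,t)\big)=f(x,y)g(z,t).
\end{align*}
Apply a natural co-operation, and keep the terms with $x,y$ on the left and $z,t$ on the right. We get $g(x,y)\ot f(z,t)=f(x,y)\ot g(z,t)$. This is false, since $f$ and $g$ are linearly independent in $\cP_2$.
\end{proof}

\subsection{Remark}
Suppose that a regular operad, with $*\in\cP_2$, carries a rule which is not regular and has $\alpha\neq\beta$. Then $\cP(V)_+$ is free and cofree by \ref{free} and \ref{cofree}. We do not know whether it is always an algebra of planar forests. By \ref{dicho}, this case does not arise from Loday's formula.

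\section{Examples}

\subsection{2-associative algebras}\label{2as}
These have two associative operations, $*$ and $\cdot$. The action for which $1$ is a unit for both is not coherent (\cite{EG}, Section 2), and their coproduct needs a separate construction in \cite{L2}. They do have a regular tensor rule. Use (T3) for $*$, let $1$ be a unit for $\cdot$, and put
\[
(a\ot b)\cdot(a'\ot b')=
\begin{cases}
(a\cdot a')\ot(b\cdot b')&\text{if $b=1$ or $a'=1$,}\\
0&\text{if $b\in B$ and $a'\in A$.}
\end{cases}
\]
A product of pure tensors is set to zero exactly when an element of a later factor precedes an element of an earlier one. This description gives both the associativity of $\cdot$ and (T2). The rule yields the unital infinitesimal relation between $\Delta$ and $\cdot$, so the coproduct is the one in \cite{L2,LR2}. Here $\alpha(\cdot)=0$ and $\beta(\cdot)=1$, and Theorem \ref{main} applies.

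\subsection{The regular examples of Loday}
The other operads in the table have coherent actions with $\alpha\neq\beta$. The middle column is taken from \cite{L2}; its last line was proved in \cite{V}. The last column is computed from \eqref{series}.
\[
\begin{array}{l|l|l}
\cP&\dim\cP_n&\dim\cW_n\\ \hline
\text{dendriform}&1,2,5,14,42&1,0,0,0,0\\
\text{dipterous, 2-associative}&1,2,6,22,90&1,0,1,4,17\\
\text{admissible associative}&1,2,7,31,154&1,0,2,9,46\\
\text{tridendriform}&1,3,11,45,197&1,1,2,6,22\\
\text{pre-dendriform}&1,3,14,80,510&1,1,5,29,186\\
\text{quadri-algebras}&1,4,23,156,1162&1,2,10,64,462
\end{array}
\]
For tridendriform algebras and quadri-algebras, $*$ has a dendriform splitting, and the identification can also be drawn from \cite{F2}. In the other cases the given operations need not satisfy the dendriform relations.

\subsection{Associative dialgebras}
Here $\dim\cP_n=n$ by \cite{L1}, and no action of the unit is coherent \cite{EG}. More is true. If $\cP(K)_+$ were free, its generators would be counted by
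\[
h/(1+h)=t/(1-t+t^2)=t+t^2-t^4-\cdots ,
\]
which is impossible. By \ref{free}, no associative operation of $\cP_2$ admits a natural co-operation.

\section{The operad of primitives}

In this section $\cP$ has a tensor rule with $\alpha\ne\beta$, and $\prec$ is as in \ref{oneside}. No regularity is assumed.

Let $\cQ(n)\subset\cP(n)$ be the space of multilinear primitive elements. Let $r_1,\dots,r_n$ be primitive in a $\cP$-bialgebra $A$. The morphism $\cP(K^n)\to A$ which sends the generators to the $r_i$ commutes with $\Delta$. So $\cQ=\Prim\cP$ is a suboperad of $\cP$, and $\Prim A$ is a $\cQ$-algebra. Let $U$ be the left adjoint of the restriction functor from $\cP$-algebras to $\cQ$-algebras. The next statement has the form of the structure theorem of \cite{L3}. We prove it directly, in any characteristic.

\subsection{Theorem}\label{cmm}
\emph{The functors $U$ and $\Prim$ are inverse equivalences between $\cQ$-algebras and connected $\cP$-bialgebras. For every $\cQ$-algebra $R$ one has $U(R)_+\cong T(R)$ as coalgebras.}

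\begin{proof}
The isomorphism $\omega$ of \ref{cofree} preserves multidegrees in free algebras. Its multilinear part is an isomorphism of $S$-modules $\Tb\circ\cQ\to\cP$. This map is a morphism of right $\cQ$-modules, since it is defined by composing with $\prec$ on the outside. Hence
\[
U(R)=\cP\circ_{\cQ}R\cong\Tb(R),
\]
and the isomorphism is again given by the formula defining $\omega$.

The operations of $\cQ$ are primitive. So $r\mapsto r\ot1+1\ot r$ is a morphism of $\cQ$-algebras $R\to U(R)\bt U(R)$. It extends to a morphism $\Delta$ on $U(R)$, which is counital and coassociative by uniqueness of extensions. By \eqref{cocycle}, $\Delta$ corresponds to deconcatenation. Thus $U(R)$ is connected and $\Prim U(R)=R$.

If $A$ is a connected $\cP$-bialgebra, the canonical map $U(\Prim A)\to A$ is a morphism of $\cP$-bialgebras. It commutes with the isomorphisms $\omega$, so it is bijective.
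\end{proof}

\subsection{Multilinear structures}\label{multi}
Assume now that $\cP$ is generated by $E=\cP(2)$. Write $\cP=\cM/\cI$, where $\cM$ is the free operad on the $S_2$-module $E$. Let $\mathcal R$ be a set of multilinear generators of the ideal $\cI$, of arbitrary arities. For binary operations, formulas \eqref{rule} involve only $\cP(1)$ and $\cP(2)$. They therefore define a product $\bt$ of $\cM$-algebras which still satisfies (T1) and (T2).

Let $R$ be a space with linear maps
\[
M_\circ:\Tb(R)\ot\Tb(R)\to R\qquad(\circ\in E),
\]
depending linearly and $S_2$-equivariantly on $\circ$. \emph{There is a unique $\cM$-algebra structure on $\Tb(R)$ for which deconcatenation is a morphism and $\pi(u\circ v)=M_\circ(u,v)$. Its operations do not increase the total length of words.}

To see this, argue by induction on the total length of $u$ and $v$. The component $t\in\Tb(R)\ot\Tb(R)$ of $\Delta u\circ\Delta v$ involves only products of smaller total length, so it is already defined. By (T2) and the induction hypothesis, $(\Db\ot\Id)t=(\Id\ot\Db)t$. This says that the component of $t$ in $R^{\ot p}\ot R^{\ot(n-p)}=R^{\ot n}$ is independent of $p$, for $0<p<n$. So $t=\Db z$ for a unique $z\in\Tb(R)$ with $\pi z=0$. We must take $u\circ v=z+M_\circ(u,v)$, and this choice has the required properties.

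The recursion writes every component of $u\circ v$ in terms of the maps $M_\circ$. Let $M_\circ^{pq}$ be the restriction of $M_\circ$ to $R^{\ot p}\ot R^{\ot q}$.

\subsection{Theorem}\label{pres}
\emph{The operad $\Prim\cP$ is generated by the operations $M_\circ^{pq}$ of arity $p+q$, for $p,q\ge1$ and $\circ\in E$ (linearly and equivariantly in $\circ$). A complete set of relations is}
\begin{itemize}
\item[(i)] \emph{$M_\prec^{1q}=0$ for all $q\geq1$;}
\item[(ii)] \emph{$\pi\,\varphi(u_1,\dots,u_k)=0$ for all $\varphi\in\mathcal R$ and all nonempty words $u_1,\dots,u_k$.}
\end{itemize}

\begin{proof}
We first show that (ii) holds if and only if $\Tb(R)$ is a $\cP$-algebra. The condition is clearly necessary. For the converse, note that the tensor \eqref{rule} attached to an element of $\cI$ vanishes in $\cP\ot\cP$. It therefore lies in $\cI\ot\cM+\cM\ot\cI$.

Suppose that $\cI$ vanishes on all tuples of words of total length $<N$. Take $\varphi\in\mathcal R$ and words $u_1,\dots,u_k$ of total length $N$. We have
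\[
\Delta\varphi(u_1,\dots,u_k)=\varphi(\Delta u_1,\dots,\Delta u_k).
\]
Each term of the right side in $\Tb(R)\ot\Tb(R)$ contains an element of $\cI$ evaluated on words of total length $<N$, so it vanishes. Thus $\varphi(u_1,\dots,u_k)$ is primitive, and it is zero by (ii). Since the operations do not increase length, the whole ideal $\cI$ vanishes in total length $N$. This proves the claim.

By \eqref{cocycle} and induction on the length of $u$, relation (i) is equivalent to $r\prec u=ur$ for all $r\in R$ and $u\in T(R)$, that is, to $\omega=\Id$.

Let $\cQ'$ be the operad presented in the statement. We have shown that a $\cQ'$-algebra structure on $R$ is the same as a $\cP$-bialgebra structure on the coalgebra $\Tb(R)$ for which $\omega=\Id$. By \ref{cofree}, every connected $\cP$-bialgebra is canonically of this form. Bialgebra morphisms commute with $\omega$, so they are exactly the maps $\Tb(f)$ with $f$ a morphism of $\cQ'$-algebras. Hence $\Prim$ is an equivalence from connected $\cP$-bialgebras to $\cQ'$-algebras.

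The formula $M_\circ(u,v)=\pi\omega^{-1}(\omega u\circ\omega v)$ defines a morphism of operads $\cQ'\to\cQ$. By \ref{cmm}, restriction along it is an equivalence of categories which preserves underlying spaces. It therefore identifies the free algebras, and $\cQ'\cong\cQ$.
\end{proof}

\subsection{Two cases}
For $\Dend$, use $(x\prec y)\prec z=x\prec(y*z)$ with $x$ a letter. It gives $M_\prec=0$. The relation $(x\succ y)\prec z=x\succ(y\prec z)$ with $y$ a letter then gives $M^{pq}_\succ=0$ for $q\ge2$. The remaining operations $M_\succ^{p1}$ are the braces of \cite{R,C}.

For admissible associative algebras, the generators are $*$ and $\prec$, and the only relation is the associativity of $*$. Relation (ii) says that the $M_*^{pq}$ form a $B_\infty$-structure in the sense of \cite{LR2}. The $M_\prec^{pq}$ with $p\ge2$ satisfy no relation. So $\Prim\cP$ is the coproduct of the operad $B_\infty$ with the free regular operad having $n-2$ generators in each arity $n\ge3$.

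\end{document}
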